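\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\lk{\operatorname{Lk}}
\newcommand\st{\operatorname{St}}
\newcommand\gex{\Gamma^e}
\newcommand\aga{A(\Gamma)}

\begin{document}

\title[Purely loxodromic subgroups by counting hyperplanes]{Purely loxodromic subgroups of right-angled Artin groups by counting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koberda, Mangahas, and Taylor that, for a finitely generated subgroup of a one-ended right-angled Artin group, being purely loxodromic, being stable, and embedding quasi-isometrically in the extension graph are equivalent. The proof uses no disk diagrams. It finds a single geodesic that stays near the subgroup and counts the hyperplanes crossing it. The same geodesic yields the Howson property for star-free subgroups.
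\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A finite simplicial graph $\Gamma$ with vertex set $V$ determines the right-angled Artin group
\[\aga=\langle\, V\mid [v,w]=1 \text{ whenever $v$ and $w$ are adjacent}\,\rangle .\]
This group acts on the extension graph $\gex$ of Kim and Koberda \cite{KK13,KK14} much as a mapping class group acts on the curve graph. The part of the pseudo-Anosov classes is played by the \emph{loxodromic} elements, which are those not conjugate into the subgroup generated by a join of $\Gamma$. A subgroup is \emph{purely loxodromic} if all of its nontrivial elements are loxodromic.

Farb and Mosher \cite{FM} asked whether finitely generated purely pseudo-Anosov groups are convex cocompact or, equivalently by \cite{DT}, stable. Koberda, Mangahas, and Taylor \cite{KMT} answered the corresponding question for $\aga$ affirmatively. The purpose of this article is to derive their theorem directly from the basic properties of hyperplanes.

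\subsection{Main results}
Throughout, $\Gamma$ is connected and has at least two vertices.

\begin{thm}[{\cite[Theorem 1.1]{KMT}}]\label{t:main}
For a finitely generated subgroup $H<\aga$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] One, and hence every, orbit map $H\to\gex$ is a quasi-isometric embedding.
\item[(2)] $H$ is a stable subgroup of $\aga$.
\item[(3)] $H$ is purely loxodromic.
\end{itemize}
\end{thm}

In \cite{KMT} the graph is also assumed not to be a join, which we will not need. The one-vertex graph is tacitly excluded there, and has to be: $\mathbb Z$ is stable in itself, while its extension graph is a point.

A subgroup is \emph{star-free} if none of its nontrivial elements is conjugate into the subgroup generated by the star of a vertex. The first step of our proof needs only this weaker hypothesis, and it also recovers the two principal assertions of the second theorem of \cite{KMT}.

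\begin{thm}[{\cite[Theorem 1.2(2),(3)]{KMT}}]\label{t:starfree}
A finitely generated star-free subgroup $H<\aga$ is undistorted, and $H\cap A(\Lambda)$ is finitely generated for every induced subgraph $\Lambda$ of $\Gamma$.
\end{thm}

\subsection{Comparison with earlier proofs}
The difficult step in \cite{KMT} is to show that a finitely generated purely loxodromic $H$ is \emph{join-busting}, meaning that join subwords have bounded length in \emph{all} reduced words for elements of $H$. That proof develops surgery and combing for disk diagrams, uses them to decompose subwords, and then extracts homogeneous subwords from a sequence of putative counterexamples. The extensions to right-angled Coxeter groups by Tran \cite{Tran} and to graph products by Balasubramanya, Chesser, Kerr, Mangahas, and Trin \cite{BCKMT} follow the same strategy and also rely on disk diagrams. The general theories that we know of address a different part of the problem. Abbott, Behrstock, and Durham \cite{ABD} prove a version of (1)$\Leftrightarrow$(2) for hierarchically hyperbolic groups, and the element-wise criterion of Cashen, Chu, and Tao \cite{CCT} for Coxeter groups assumes that the subgroup is undistorted.

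Our simplification is to examine only \emph{one} reduced word for each $h\in H$. Cancelling letters in a shortest product of generators of $H$ gives a geodesic from $1$ to $h$ that stays near $H$. By the pigeonhole principle, this geodesic has boundedly many vertices in any coset of a join subgroup. Lemma \ref{l:count} turns this into a bound on the number of its hyperplanes that cross such a coset. The latter bound no longer depends on the choice of geodesic, and both (1) and (2) follow from it by counting.

\subsection{Sources of the ideas}
The bound on cancellation in the proof of Proposition \ref{p:near} is \cite[Lemma 4.1]{KMT}, and we reprove it by the same pigeonhole idea. Trapping a subword in the join of a set of generators with its link is the last step in the proof of \cite[Theorem 5.2]{KMT}. Our proof of (2)$\Rightarrow$(3) is a variant of the one in that paper, and distance in $\gex$ was related to star subgroups in \cite{KK14}.

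The relation between joins and hyperplanes goes back to Behrstock and Charney \cite{BC}. Proposition \ref{p:morse} is a form of the hyperplane criteria for the Morse property due to Charney and Sultan \cite{CS} and Genevois \cite{Gen}; we prove it by a double count. For Coxeter groups, Cordes and Levcovitz \cite{CL} (in the affine-free case) and Cashen, Chu, and Tao \cite{CCT} showed that the Morse property can be read from the labels of a single geodesic. Theirs are the closest results to Lemma \ref{l:count} that we know. Section \ref{s:howson} uses Short's argument for intersections \cite{Short}. None of the results in this subsection is assumed below.

\subsection{Organization of paper}
Section \ref{s:background} lists the standard facts that we use. Section \ref{s:near} constructs geodesics near $H$, Section \ref{s:count} counts their hyperplanes, and Section \ref{s:stability} shows that such a count controls quasi-geodesics. Theorems \ref{t:main} and \ref{t:starfree} are deduced in Sections \ref{s:proof} and \ref{s:howson}.

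\section{Background}\label{s:background}

\subsection{Coarse geometry}\label{s:coarse}
Let $X$ be the Cayley graph of $\aga$ with respect to $V$, with its metric $d$. Write $|g|=d(1,g)$, and let $B_r$ be the finite set $\{g:|g|\le r\}$. Paths are edge paths in $X$, and $|p|$ is the length of the path $p$.

A finitely generated subgroup $H$ is \emph{undistorted} if its inclusion is a quasi-isometric embedding. It is \emph{stable} \cite{DT} if, in addition, the Hausdorff distance between two quasi-geodesics with the same endpoints in $H$ is bounded in terms of their constants. We call $p$ a \emph{$K$--quasi-geodesic path} if each subpath $q$, with endpoints $x$ and $y$ say, satisfies $|q|\le Kd(x,y)+K$. It suffices to test stability on such paths, since geodesic interpolation replaces any quasi-geodesic by one of them, with $K$ and the Hausdorff distance controlled by the original constants (compare \cite[Lemma III.H.1.11]{BH}).

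\begin{lem}\label{l:generate}
Let $H<\aga$ and $r\geq 0$. If each $h\in H$ is joined to $1$ by a geodesic in the $r$--neighborhood of $H$, then $H$ is finitely generated and undistorted.
\end{lem}
\begin{proof}
Choose a point of $H$ within $r$ of each vertex of the geodesic, taking $1$ and $h$ at the ends. This expresses $h$ as a product of $|h|$ elements of the finite set $H\cap B_{2r+1}$.
\end{proof}

\subsection{Links, joins, and stars}
We identify a subset $\Lambda\subset V$ with the subgraph it induces, and write $A(\Lambda)$ for the subgroup it generates. The \emph{link} $\lk(\Lambda)$ consists of the vertices adjacent to every vertex of $\Lambda$; it is disjoint from $\Lambda$. A \emph{join} is a set $J=J_1\cup J_2$ with $J_1,J_2$ nonempty and $J_2\subset\lk(J_1)$. In this case $A(J)=A(J_1)\times A(J_2)$, and we call each $gA(J)$ a \emph{join coset}. Our assumption on $\Gamma$ makes every \emph{star} $\st(v)=\{v\}\cup\lk(v)$ a join, so purely loxodromic subgroups are star-free.

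We use two algebraic facts: $\aga$ is torsion-free, and the centralizer of $v\in V$ is $A(\st(v))$. See \cite{Charney,Servatius}.

\subsection{Hyperplanes}
The graph $X$ is the $1$--skeleton of a CAT(0) cube complex, the universal cover of the Salvetti complex, whose squares come from the defining relations. We need the following standard properties of its hyperplanes \cite{Sageev,Haglund,Charney}.
\begin{itemize}
\item[(H1)] A hyperplane divides the vertices into two \emph{half-spaces}, and its dual edges are those with an endpoint in each. A path is geodesic if and only if its edges are dual to distinct hyperplanes. Thus half-spaces are convex, and exactly $d(x,y)$ hyperplanes separate $x$ from $y$.
\item[(H2)] For $v\in V$, the hyperplane dual to $\{g,gv\}$ is dual to exactly the edges $\{ga,gav\}$ with $a\in A(\lk(v))$. We call $v$ its \emph{label}. These edges lie in $gA(\st(v))$, and their endpoints in either half-space form a coset of $A(\lk(v))$.
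\item[(H3)] Two hyperplanes are \emph{transverse} if each half-space of one meets each half-space of the other. Transverse hyperplanes pass through a common square, so their labels are adjacent.
\item[(H4)] Each coset $gA(\Lambda)$ is convex, and any vertex outside it is separated from it by a hyperplane.
\end{itemize}
A hyperplane \emph{crosses} a set of vertices, or a path, if both of its half-spaces meet that set or path.

\subsection{The extension graph}
The vertices of $\gex$ are the conjugates in $\aga$ of the elements of $V$, and distinct vertices are adjacent when they commute. The group acts by conjugation. The graph $\gex$ is connected, because its connected subgraph $\Gamma$ meets $v\Gamma v^{-1}$ for each $v\in V$.

A vertex $u=gvg^{-1}$ of $\gex$ determines $v\in V$, by abelianizing. It therefore determines the join coset
\[C(u)=\{x\in\aga: xvx^{-1}=u\}=gA(\st(v)).\]

\begin{lem}\label{l:meet}
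If $u$ and $u'$ are adjacent in $\gex$, then $C(u)$ meets $C(u')$.
\end{lem}
\begin{proof}
After translating, $u'=w\in V$. Then $u=gvg^{-1}$ lies in the centralizer $A(\st(w))=C(w)$. Let $\rho\colon\aga\to A(\st(w))$ be the retraction that kills the generators outside $\st(w)$. We have $u=\rho(g)\rho(v)\rho(g)^{-1}$. As $u\ne1$, this forces $\rho(v)=v$, and so $\rho(g)\in C(u)\cap C(w)$.
\end{proof}

\section{Geodesics near star-free subgroups}\label{s:near}

The hypotheses of being star-free or purely loxodromic enter only through the following observation.

\begin{lem}\label{l:pigeon}
If $H$ meets every conjugate of $A(\Lambda)$ trivially, then each coset $gA(\Lambda)$ contains at most one point of each orbit $Hb$.
\end{lem}
\begin{proof}
If $hb$ and $h'b$ lie in $gA(\Lambda)$, then $h'h^{-1}\in H\cap gA(\Lambda)g^{-1}$.
\end{proof}

The \emph{itinerary} of a path is the sequence of hyperplanes dual to its successive edges.

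\begin{lem}\label{l:shorten}
Suppose that equal entries in the itinerary of a path $p$ are always at most $D$ positions apart. Then some geodesic with the same endpoints lies in the $D$--neighborhood of $p$.
\end{lem}
\begin{proof}
Given a non-geodesic path, choose two equal entries of its itinerary that are as close together as possible, and let $v$ be their label. The subpath strictly between them is a geodesic that stays on one side of this hyperplane. By (H2) and (H4), it spells a word $u$ in $\lk(v)^{\pm1}$. Together with the two chosen edges it spells $v^{\pm1}uv^{\mp1}$. Replacing this word by $u$ slides the subpath across a strip of squares, which deletes the two entries from the itinerary and leaves the others unchanged. Starting from $p$ and repeating, we reach a geodesic $\gamma$ whose itinerary is that of $p$ with some disjoint pairs of equal entries deleted.

Let $x$ be a vertex of $\gamma$. For some $t$, the itinerary of $\gamma$ up to $x$ consists of the survivors among the first $t$ entries for $p$. Let $y$ be the vertex of $p$ reached after $t$ edges. A hyperplane separating $x$ from $y$ occurs an odd number of times among the deleted entries in positions at most $t$. It therefore occurs in a deleted pair with positions $i\le t<j$, and then $t-D<i\le t$. Hence $d(x,y)\le D$.
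\end{proof}

\begin{prop}\label{p:near}
Let $H$ be finitely generated and star-free. There is an $r$ such that each $h\in H$ is joined to $1$ by a geodesic in the $r$--neighborhood of $H$. In particular, $H$ is undistorted.
\end{prop}
\begin{proof}
Fix a finite symmetric generating set $S$ of $H$, with word length $|\cdot|_S$, and choose $\ell$ with $S\subset B_\ell$. Write $h=s_1\cdots s_k$ with $s_i\in S$ and $k=|h|_S$, and put $h_i=s_1\cdots s_i$. Let $p=p_1\cdots p_k$, where $p_i$ is a geodesic from $h_{i-1}$ to $h_i$.

Suppose that a hyperplane with label $v$ crosses both $p_i$ and $p_j$. By (H2), there are $b,c\in B_\ell$ with $h_jc\in h_ibA(\st(v))$, that is,
\[(h_i^{-1}h_j)\,c\in bA(\st(v)).\]
By Lemma \ref{l:pigeon}, the triple $(b,c,v)$ determines $h_i^{-1}h_j$. There are finitely many triples, so $|i-j|=|h_i^{-1}h_j|_S$ is at most a constant $E$ independent of $h$. Thus Lemma \ref{l:shorten} applies to $p$ with $D=(E+1)\ell$, and we may take $r=D+\ell$. The last assertion follows from Lemma \ref{l:generate}.
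\end{proof}

\section{Hyperplanes crossing a join coset}\label{s:count}

The next lemma is the main point of the proof. It concerns a single geodesic and involves no subgroup.

\begin{lem}\label{l:count}
Let $\gamma$ be a geodesic with at most $n$ vertices in each join coset. Then for every join coset $C$, at most $(2|V|+1)n$ hyperplanes cross both $\gamma$ and $C$.
\end{lem}
\begin{proof}
For a vertex $x$, let $F(x)\subset V$ be the set of labels of the hyperplanes that separate $x$ from $C$. Consider an edge $\{x,x'\}$, dual to a hyperplane $W$ with label $w$.
\begin{itemize}
\item[(a)] If $W$ does not cross $C$, then $w\in F(x)\cup F(x')$.
\item[(b)] If $W$ crosses $C$, then $F(x)=F(x')$ and $w\in\lk(F(x))$.
\end{itemize}
Indeed, in case (a) the hyperplane $W$ separates one of $x,x'$ from $C$. In case (b), a hyperplane $U$ separating one of $x,x'$ from $C$ differs from $W$, so it separates both from $C$. Since $W$ crosses $\{x,x'\}$ on one side of $U$ and $C$ on the other, $U$ and $W$ are transverse, and (H3) applies.

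For each $v\in V$, the set $\{x:v\notin F(x)\}$ is the intersection of the half-spaces that contain $C$ and are bounded by a hyperplane labelled $v$. This set is convex, so $\gamma$ enters it at most once and leaves it at most once. Hence $F$ changes along at most $2|V|$ edges of $\gamma$. Removing these edges leaves at most $2|V|+1$ subpaths, on each of which $F$ is constant.

No edge of type (b) has been removed. Let $\sigma$ be one of the subpaths that contains such an edge, and let $\Lambda$ be the value of $F$ on $\sigma$. If $\Lambda$ is empty, then $\sigma$ lies in $C$ by (H4). Otherwise $\Lambda\cup\lk(\Lambda)$ is a join, since $\lk(\Lambda)$ is nonempty by (b), and this join contains every label of $\sigma$ by (a) and (b). In both cases $\sigma$ lies in a join coset, so it has at most $n$ vertices. Thus $\gamma$ has at most $(2|V|+1)n$ edges of type (b).
\end{proof}

\begin{cor}\label{c:count}
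Let $H$ be finitely generated and purely loxodromic. There is an $N$ such that, for every $h\in H$, each join coset is crossed by at most $N$ of the hyperplanes separating $1$ from $h$.
\end{cor}
\begin{proof}
Proposition \ref{p:near} gives a geodesic from $1$ to $h$ whose vertices lie in the orbits $Hb$ with $b\in B_r$. By Lemma \ref{l:pigeon}, it has at most $|B_r|$ vertices in each join coset. By Lemma \ref{l:count}, we may take $N=(2|V|+1)|B_r|$.
\end{proof}

\section{Stability from a hyperplane count}\label{s:stability}

\begin{prop}\label{p:morse}
For all positive integers $K$ and $N$ there is an $M$ with the following property. Let $\gamma$ be a geodesic such that every hyperplane is transverse to at most $N$ of the hyperplanes crossing $\gamma$. Then every $K$--quasi-geodesic path $p$ with the same endpoints is within Hausdorff distance $2M$ of $\gamma$.
\end{prop}
\begin{proof}
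Put $R=N(K+1)+1$. A vertex of $p$ farther than $R$ from $\gamma$ lies on a subpath $q$ that stays at distance at least $R$ from $\gamma$ and has both endpoints at distance exactly $R$. Join these endpoints to $\gamma$ by geodesics of length $R$. Together with $q$ and a segment $\sigma$ of $\gamma$, of length $L$ say, they form a loop $c$. We have
\[|q|\le K(L+2R)+K,\qquad |c|\le (K+1)(L+2R)+K.\]

We count the pairs $(W,U)$ of transverse hyperplanes in which $W$ crosses both $\sigma$ and $q$, and $U$ crosses $c$. By hypothesis, there are at most $N|c|$ of them. On the other hand, each of the $L$ hyperplanes crossing $\sigma$ also crosses the rest of the loop, so at least $L-2R$ of them cross $q$. Given such a $W$, take edges $\{x,x'\}$ of $\sigma$ and $\{y,y'\}$ of $q$ dual to $W$, with $x$ and $y$ on the same side of $W$. At least $R$ hyperplanes separate $x$ from $y$. Each of them crosses $c$, and each separates $\{x,x'\}$ from $\{y,y'\}$ and so is transverse to $W$. Therefore
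\[R(L-2R)\le N|c|\le (R-1)(L+2R)+R,\]
which gives $L\le 4R^2$. It follows that $p$ lies in the $M$--neighborhood of $\gamma$, where $M=R+K(4R^2+2R+1)$.

Conversely, let $x_0,x_1,\dots$ be the vertices of $\gamma$ in order. Given $x_t$, choose a vertex $y$ of $p$ with $d(x_0,y)=t$, and then $x_s$ with $d(x_s,y)\le M$. Then $|s-t|\le M$, so $d(x_t,y)\le 2M$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof that (3) implies (1) and (2)]
Let $H$ be purely loxodromic. It is undistorted by Proposition \ref{p:near}. Take $N$ from Corollary \ref{c:count}, and let $h\in H$.

Fix $v\in V$, and let $v=u_0,u_1,\dots,u_k=hvh^{-1}$ be a geodesic in $\gex$. We have $1\in C(u_0)$ and $h\in C(u_k)$, and consecutive cosets $C(u_i)$ meet by Lemma \ref{l:meet}. So each of the $|h|$ hyperplanes separating $1$ from $h$ crosses one of these $k+1$ join cosets, and
\[|h|\le N\bigl(d_{\gex}(v,hvh^{-1})+1\bigr).\]
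Since $H$ is undistorted, this is the lower bound required in (1). The upper bound holds for any orbit map of a finitely generated group, and any two orbit maps are a bounded distance apart. This proves (1).

Next let $U$ be a hyperplane, and let $C$ be the join coset containing its dual edges given by (H2). A hyperplane transverse to $U$ shares a square with $U$, and so crosses $C$. Hence Proposition \ref{p:morse} applies, with the same $N$ for every $h\in H$, to any geodesic from $1$ to $h$. Two $K$--quasi-geodesic paths from $1$ to $h$ are therefore within Hausdorff distance $4M$ of each other. Translating by $H$ gives (2).
\end{proof}

\begin{proof}[Proof that each of (1) and (2) implies (3)]
Suppose that (3) fails. Then $H$ contains a nontrivial element $h=gabg^{-1}$, where $a\in A(J_1)$ and $b\in A(J_2)$ for some join $J_1\cup J_2$. By symmetry we may assume $a\ne1$. Choose $v\in J_1$ and $w\in J_2$.

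The element $h^k$ sends the vertex $gvg^{-1}$ of $\gex$ to $ga^kva^{-k}g^{-1}$, which is adjacent to $gwg^{-1}$. Thus the infinite group $\langle h\rangle$ has a bounded orbit, and (1) fails.

By (H4), the restriction of $d$ to $A(J_1)\times A(J_2)$ is the sum of the word metrics of the factors. Put $m=|a^k|$, which tends to infinity with $k$, and consider the piecewise geodesic paths
\[\alpha\colon\ 1\to a^k\to a^kb^k,\qquad\quad \beta\colon\ 1\to w^m\to a^kw^m\to a^kb^k.\]
The path $\alpha$ is a geodesic, as is the union of any two consecutive sides of $\beta$. If $x$ and $y$ lie on the first and third sides of $\beta$, then $d(x,y)\ge m$, and the subpath between them has length
\[d(x,w^m)+d(w^m,y)\le 2m+d(x,y)\le 3d(x,y).\]
So $\beta$ is a $3$--quasi-geodesic path, and its vertex $w^m$ is at distance at least $m$ from $\alpha$. The translates $g\alpha$ and $g\beta$ run from $g$ to $h^kg$. Extending them at both ends by paths of length $|g|$ gives quasi-geodesics from $1$ to $h^k$, with constants independent of $k$, at Hausdorff distance at least $m-|g|$. Thus (2) fails.
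\end{proof}

\section{The Howson property}\label{s:howson}

\begin{proof}[Proof of Theorem \ref{t:starfree}]
Proposition \ref{p:near} shows that $H$ is undistorted. Put $H_\Lambda=H\cap A(\Lambda)$, let $h\in H_\Lambda$, and let $\gamma$ be the geodesic from $1$ to $h$ given by that proposition. Since $A(\Lambda)$ is convex, the vertices of $\gamma$ lie in the finitely many sets $Hb\cap A(\Lambda)$ with $b\in B_r$. Each nonempty set of this form is a single coset $H_\Lambda c_b$, because $xy^{-1}\in H_\Lambda$ for any two of its points $x$ and $y$. Hence $\gamma$ stays within $\max_b|c_b|$ of $H_\Lambda$. This bound does not depend on $h$, so $H_\Lambda$ is finitely generated by Lemma \ref{l:generate}.
\end{proof}

\end{document}
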